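\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\1}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}

\begin{document}

\title{Metastability by convexity for a dynamical system with blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification:} 60H10, 34C11, 60F10.}
\keywords{Blow-up, small noise, metastability, log-concavity.}

\begin{abstract}
Groisman and Saglietti described the explosion time of a discretized
reaction-diffusion equation under small additive noise. Started in the basin of
the stable equilibrium, the system explodes after an exponentially long time
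whose law is asymptotically exponential. We give a short proof of this and of
their other results. It rests on the fact that the solution is a convex function
of the initial condition and the noise, and it uses no exit theorem, no coupling
and no invariant manifold. We also correct the exponential rate when the
discretization matrix is not symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p>1$ and $h>0$, put $g(x)=(x^+)^p-x$, and consider the system
\begin{equation}\label{ode}
\left\{\begin{array}{lcll}
U_1'&=&\frac2{h^2}(U_2-U_1),\\[2pt]
U_i'&=&\frac1{h^2}(U_{i+1}-2U_i+U_{i-1}),&\quad 1<i<d,\\[2pt]
U_d'&=&\frac2{h^2}(U_{d-1}-U_d)+\frac2h\,g(U_d),
\end{array}\right.
\end{equation}
which discretizes the heat equation with a nonlinear flux at one endpoint.
Write it as $U'=b(U)$, with $b(u)=-Au+\kappa g(u_d)e_d$ and $\kappa=2/h$. Its
equilibria are $0$ and $\1=(1,\dots,1)$. Let $D_0$ be the set of initial
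conditions attracted to $0$, and $D_e$ the set of those that blow up in finite
time. The subject of this note is the explosion time $\tau_\ve$ of
\begin{equation}\label{sde}
dU=b(U)\,dt+\ve\,dW,
\end{equation}
where $W$ is a standard Brownian motion in $\R^d$.

Groisman and Saglietti \cite{GS} showed that $\tau_\ve$ is almost surely finite
and that on $D_e$ it converges to the deterministic explosion time (see
\cite{GR} for scalar equations). Their main result is metastability on $D_0$:
there $\tau_\ve$ is of order $e^{\Delta/\ve^2}$ and, once normalized, is
asymptotically exponential.

Their proof follows the classical treatment of a double well
\cite{Day,FW,GOV,OV}. Starting from the phase portrait obtained in \cite{AFBR},
they build a bounded domain out of a level set of the potential and the stable
manifold of $\1$. They truncate the drift, import three theorems on the exit
from that domain (its time scale, its location and its limit law), and finish by
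coupling. The later work \cite{GSS} on a stochastic PDE also goes through the
exit from an auxiliary domain, and we know of no proof along other lines.
General criteria for exponential hitting times, such as that of \cite{FMNS} for
Markov chains, assume a recurrence estimate from every starting point. Here
that would require control of the process near the saddle $\1$.

We avoid these steps. The field $b$ is cooperative and its coordinates are
convex. Hence the solution is increasing in the initial condition, and jointly
convex in the initial condition and the noise. Since Gaussian measures are
log-concave, the functions
\[
a\mapsto \log P_{a\1}(\tau_\ve>t)\qquad\text{and}\qquad
c\mapsto\log P_\nu\big(\tau_\ve>t,\ U(t)\le c\1\big)
\]
are monotone and concave, where $\nu$ is a suitable Gaussian initial law. The
flow carries $\frac12\1$ below $\frac14\1$, and this makes both functions almost
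constant on $[\frac14,\frac12]$, uniformly in $t$. Concavity then spreads the
flatness, to the left for the first function and to the right for the second.
So the process forgets its initial condition, and if it is alive at time $t$ it
is almost certainly near the origin. These two facts give the exponential law,
with no large deviations at all. Convexity also reduces the order of magnitude
to Schilder's theorem.

Several ingredients are borrowed. The comparison with an Ornstein--Uhlenbeck
process comes from \cite{GS}. Convex dependence on initial data for convex
cooperative systems is known, see \cite{KMS}. Log-concavity of survival
probabilities goes back to Brascamp and Lieb \cite{BL}, for Brownian motion in a
convex set. The monotonicity in time in Proposition \ref{alive} is a standard
device for attractive particle systems \cite{L}. Repeated trials and
time-reversed trajectories are used as in \cite{FW}, and the passage from
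approximate factorization to the exponential law is that of \cite{CGOV,GOV}.
What we believe to be new is the use of convexity in Propositions \ref{forget},
\ref{lower} and \ref{alive}.

One statement of \cite{GS} (we refer to the arXiv version) has to be amended.
The rate is given there as $\Delta=2(\phi(\1)-\phi(0))$, where
\[
\phi(u)=\tfrac12\langle Au,u\rangle
+\kappa\Big(\frac{u_d^2}2-\frac{(u_d^+)^{p+1}}{p+1}\Big),
\]
on the grounds that $A$ is symmetric and so $b=-\nabla\phi$. The matrix of
\eqref{ode} is symmetric only for $d=2$. We therefore treat a class of matrices
that contains both this one and the symmetric discrete Neumann Laplacians. We
obtain the value of \cite{GS} whenever $A$ is symmetric, and show that for
\eqref{ode} with $d\ge3$ the true rate is strictly smaller.

Section \ref{results} lists the tools and states the theorems. Section
\ref{deter} studies the equation driven by a fixed path. Almost sure explosion
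is proved in Section \ref{explosion}, and initial conditions in $D_e$ and $D_0$
are treated in Sections \ref{conv} and \ref{meta} respectively.

\section{Definitions and results}\label{results}

Inequalities between vectors, strict or not, hold in every coordinate. We assume
only that $\kappa>0$, $p>1$ and that
\begin{itemize}
\item $A$ is irreducible, $A_{ij}\le0$ for $i\ne j$, and $A\1=0$;
\item $\Lambda A$ is symmetric for some
$\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_d)$ with all $\lambda_i\ge1$ and
$\lambda_d=1$.
\end{itemize}
For \eqref{ode} take $\Lambda=\mathrm{diag}(1,2,\dots,2,1)$, and for symmetric
$A$ take $\Lambda=\Id$.

\subsection{Pathwise solutions and the explosion time}

Let $\Omega$ be the space of continuous paths $w\colon[0,\infty)\to\R^d$ with
$w(0)=0$, with the topology of locally uniform convergence. For
$(u,w)\in\R^d\times\Omega$ let $U^{u,w}$ be the maximal solution of
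\begin{equation}\label{path}
U(t)=u+\int_0^tb(U(s))\,ds+w(t),
\end{equation}
and let $\tau(u,w)\in(0,\infty]$ be its lifetime. For $t\ge\tau(u,w)$ we set all
coordinates of $U^{u,w}(t)$ equal to $+\infty$. In particular, an upper bound on
$U(t)$ includes the assertion that $\tau>t$.

Equation \eqref{path} is an ordinary differential equation for $U-w$ with a
locally Lipschitz field. So for each $t$ the set $\{(u,w):\tau(u,w)>t\}$ is
open, and $U^{u,w}(t)$ is continuous on it. The solution of \eqref{sde} is the
strong Markov process $U=U^{u,\ve W}$, and $\tau_\ve=\tau(u,\ve W)$. We write
$P_u$ when the initial condition is $u$, and $P_\nu$ when it has law $\nu$ and
is independent of $W$.

\subsection{Three classical tools}

The first is Kamke's comparison theorem \cite[\S10]{W}. Let $F(t,z)$ be
continuous and locally Lipschitz in $z$, with $F_i$ nondecreasing in $z_j$ for
$j\ne i$. If $x'\le F(t,x)$, $y'\ge F(t,y)$ and $x(0)\le y(0)$, then $x\le y$
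as long as both exist.

The second is the log-concavity of Gaussian measures, due to Pr\'ekopa \cite{P}
and, in infinite dimension, to Borell \cite{B}. Let $\gamma$ be a Gaussian
measure on $\Omega$ or on $\R^d\times\Omega$, let $0<\theta<1$, and let
$E,E',E''$ be Borel sets. Then
\begin{equation}\label{borell}
\theta E'+(1-\theta)E''\subset E\quad\Longrightarrow\quad
\gamma(E)\ge\gamma(E')^\theta\,\gamma(E'')^{1-\theta}.
\end{equation}

The third is Schilder's theorem on the half-line \cite[\S1.3]{DS}. Put
$I(w)=\frac12\int_0^\infty|w'|^2$ if $w$ is absolutely continuous, and
$I(w)=\infty$ otherwise. For every open set $O\subset\Omega$,
\begin{equation}\label{schilder}
\liminf_{\ve\to0}\ve^2\log P(\ve W\in O)\ge-\inf_OI,\qquad
\limsup_{\ve\to0}\ve^2\log P(\ve W\notin O)\le-\inf_{\Omega\setminus O}I.
\end{equation}

\subsection{Main results}

\begin{teo}\label{T1}
For all $u\in\R^d$ and $\ve>0$ we have $P_u(\tau_\ve<\infty)=1$.
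\end{teo}

\begin{teo}\label{T2}
Let $K\subset D_e$ be compact and $\delta>0$. There is $c>0$ such that
\[
P_u\big(|\tau_\ve-\tau(u,0)|>\delta\big)\le2d\,e^{-c/\ve^2}
\qquad\text{for all }u\in K,\ \ve>0.
\]
\end{teo}

The next two theorems express metastability. Define
\[
\Delta=\inf\{I(w):\tau(0,w)<\infty\},\qquad
\beta_\ve=\inf\{t\ge0:P_0(\tau_\ve>t)\le e^{-1}\}.
\]

\begin{teo}\label{T3}
We have $0<\Delta<\infty$, and $\Delta=2(\phi(\1)-\phi(0))$ if $A$ is symmetric.
For every $\delta>0$, uniformly for $u$ in compact subsets of $D_0$,
\[
\lim_{\ve\to0}P_u\Big(e^{(\Delta-\delta)/\ve^2}<\tau_\ve<
e^{(\Delta+\delta)/\ve^2}\Big)=1.
\]
In particular $\ve^2\log\beta_\ve\to\Delta$.
\end{teo}

\begin{teo}\label{T4}
For every $t>0$, uniformly for $u$ in compact subsets of $D_0$,
\[
\lim_{\ve\to0}P_u(\tau_\ve>t\beta_\ve)=e^{-t}.
\]
\end{teo}

\section{The deterministic system}\label{deter}

Put $L=A+\kappa e_de_d^{\top}$, so that $b(u)=-Lu+\kappa(u_d^+)^pe_d$. The form
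\[
\langle\Lambda Au,u\rangle=\sum_{i<j}\lambda_i|A_{ij}|(u_i-u_j)^2
\]
is nonnegative and vanishes only on multiples of $\1$. Hence $\Lambda L$ is
symmetric and positive definite, and $e^{-tL}$ decays exponentially. Since $-L$
is irreducible with nonnegative off-diagonal entries, all entries of $e^{-tL}$
are positive for $t>0$. Let
\[
Y(t)=e^{-tL}u+w(t)-\int_0^tLe^{-(t-s)L}w(s)\,ds
\]
be the solution of \eqref{path} with $-L$ in place of $b$. For $t<\tau$,
variation of constants gives
\begin{equation}\label{duhamel}
U(t)=Y(t)+\kappa\int_0^tU_d^+(s)^p\,e^{-(t-s)L}e_d\,ds\ \ge\ Y(t).
\end{equation}

\begin{lema}[\textbf{Order and convexity}]\label{convex}
Let $0<\theta<1$, $u\le\theta u^1+(1-\theta)u^2$ and
$w=\theta w^1+(1-\theta)w^2$. Then
\[
U^{u,w}(t)\le\theta\,U^{u^1,w^1}(t)+(1-\theta)\,U^{u^2,w^2}(t)
\qquad\text{for all }t\ge0.
\]
In particular $U^{u,w}$ is nondecreasing and $\tau(u,w)$ is nonincreasing in $u$.
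\end{lema}

\begin{proof}
Call the right side $X$. Each $b_i$ is convex, so $(X-w)'\ge b(X)$ while $X$ is
finite. Comparison, with $F(t,z)=b(z+w(t))$, gives $U^{u,w}\le X$ while both are
finite. Since also $U^{u,w}\ge Y$, the solution $U^{u,w}$ cannot explode before
$X$ does.
\end{proof}

\begin{lema}[\textbf{Fast explosion}]\label{fast}
Given $M,\delta>0$ there is $N\ge1$ such that $\tau(u,w)\le\delta$ whenever
$u\ge-M\1$, $\max_ju_j\ge N$ and $|w|\le M$ on $[0,\delta]$.
\end{lema}

\begin{proof}
On $[\delta/2,\delta]$ the entries of $e^{-tL}$ are bounded away from zero. So
$Y_d\ge m:=cN-C$ there, with $c,C>0$ independent of $u$, $w$ and $N$. Let
$k=\kappa\min_{t\le\delta}(e^{-tL})_{dd}>0$. If $m>0$ and $\tau>\delta$, then by
\eqref{duhamel}
\[
U_d(t)\ge z(t):=m+k\int_{\delta/2}^tU_d(s)^p\,ds,\qquad \delta/2\le t\le\delta .
\]
Thus $z'\ge kz^p$, and integration gives $m^{1-p}\ge(p-1)k\delta/2$. This is
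false for large $N$.
\end{proof}

\begin{lema}\label{cont}
The map $\tau\colon\R^d\times\Omega\to(0,\infty]$ is continuous.
\end{lema}

\begin{proof}
We know that it is lower semicontinuous. Suppose $\tau=\tau(u,w)<\infty$ and let
$\delta>0$. Choose $M$ such that $Y>-M\1$ and $|w|<M/2$ on $[0,\tau+\delta]$,
and take $N$ from Lemma \ref{fast}. As $U$ is unbounded and $U\ge Y$, there is
$t<\tau$ with $U(t)>-M\1$ and $\max_jU_j(t)>N$. These two inequalities and the
bound on $w$ persist in a neighborhood of $(u,w)$. There Lemma \ref{fast},
applied from time $t$, bounds the explosion time by $t+\delta<\tau+\delta$.
\end{proof}

\begin{lema}\label{diag}
The zeros of $b$ are $0$ and $\1$. For $0<a<1$ the cube $[-a,a]^d$ is forward
invariant under $U'=b(U)$, and $U^{a\1,0}$ decreases to $0$. For $a>1$ we have
$a\1\in D_e$.
\end{lema}

\begin{proof}
If $b(u)=0$, then $\kappa g(u_d)=\langle\Lambda b(u),\1\rangle=0$. So
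$u_d\in\{0,1\}$ and $Au=0$, that is, $u\in\{0,\1\}$.

Note that $b(a\1)=\kappa g(a)e_d$. For $0<a<1$ we have
$b(a\1)\le0\le b(-a\1)$, so the cube is invariant by comparison. Then
$U=U^{a\1,0}$ satisfies $U(s)\le U(0)$, hence $U(t+s)\le U(t)$. So $U$ decreases
to a zero of $b$ in the cube, which is $0$. For $a>1$ the solution increases, for
the same reason. If it were global, it would be bounded by Lemma \ref{fast} and
would converge to a zero of $b$ above $a\1$. There is no such zero.
\end{proof}

The rest of this section is needed only for Theorem \ref{T3}. Write
$|x|_\Lambda^2=\langle\Lambda x,x\rangle$, and define $V$ by the formula for
$\phi$ with $\Lambda A$ in place of $A$. Then $\nabla V=-\Lambda b$, $V(0)=0$,
and
\[
H:=V(\1)=\phi(\1)-\phi(0)=\kappa\Big(\frac12-\frac1{p+1}\Big).
\]
If $I(w)<\infty$, then almost everywhere before the explosion
\begin{equation}\label{energy}
\frac d{dt}V(U)=-|b(U)|_\Lambda^2-\langle\Lambda b(U),w'\rangle .
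\end{equation}

\begin{lema}\label{global}
If $I(w)<\infty$ and $\tau(u,w)=\infty$, then $U=U^{u,w}$ is bounded and
$\int_0^\infty|b(U)|^2<\infty$.
\end{lema}

\begin{proof}
By the Cauchy--Schwarz inequality,
$Y(t)=e^{-tL}u+\int_0^te^{-(t-s)L}w'(s)\,ds$ is bounded, and so are the
increments of $w$ over intervals of length at most one. Hence $U$ is bounded
below by \eqref{duhamel}, and above by Lemma \ref{fast}. Now integrate
\eqref{energy}, whose right side is at most
$\frac12|w'|_\Lambda^2-\frac12|b(U)|_\Lambda^2$.
\end{proof}

\begin{prop}\label{value}
We have $2H/\max_i\lambda_i\le\Delta\le2H$. So $\Delta=2H$ if $A$ is symmetric.
\end{prop}

\begin{proof}
If $U^{0,w}$ explodes, then by \eqref{duhamel} it meets the hyperplane
$\{u_d=1\}$, on which $V\ge H$. The right side of \eqref{energy} is at most
$\frac14|w'|_\Lambda^2$, so $H\le\frac12I(w)\max_i\lambda_i$.

For the upper bound, note that the solution can be made to follow any piecewise
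$C^1$ path $\xi$ by taking $w'=\xi'-b(\xi)$. Let $\frac12<a<1$, $R>0$ and
$X=U^{a\1,0}$. Go linearly from $0$ to $X(R)$ in unit time, follow $X$ backwards
to $a\1$, and go linearly to $(2-a)\1$ in unit time. From then on let $w'=0$,
so that the solution explodes by Lemma \ref{diag}. Since $b(0)=b(\1)=0$, the
contribution of the two segments to $I(w)$ vanishes as $R\to\infty$ and then
$a\to1$. The middle part contributes
\begin{equation}\label{reverse}
2\int_0^R|b(X)|^2\le2\int_0^\infty|b(X)|_\Lambda^2=2V(a\1)\le2H.
\end{equation}
Hence $\Delta\le2H$.
\end{proof}

\begin{rem}
If some $\lambda_i>1$, as in \eqref{ode} with $d\ge3$, then $\Delta<2H$. Indeed,
the two sides of the first inequality in \eqref{reverse} differ by at least
$2(\lambda_i-1)\int_0^\infty(X_i')^2$. On the compact set
$\{0\le u\le\1,\ \frac14\le u_i\le\frac12\}$ we have $|b|_\Lambda^2\ge c>0$. So
$X$ spends time at most $H/c$ in it, and meanwhile $X_i$ drops by $\frac14$. By
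the Cauchy--Schwarz inequality $\int_0^\infty(X_i')^2\ge c/(16H)$, whatever the
value of $a$.
\end{rem}

\section{Almost sure explosion in the stochastic model}\label{explosion}

The following bound gives both Theorem \ref{T1} and the upper bound in Theorem
\ref{T3}.

\begin{lema}\label{trials}
Let $a,R>0$ and suppose that $\pi:=P_{-a\1}(\tau_\ve\le R)>0$. Then for all
$n\ge1$
\[
P_u(\tau_\ve>nR)\le\frac1{n\pi}+\frac{C(|u|^2+\ve^2)}{a^2},
\]
where $C$ depends only on $L$.
\end{lema}

\begin{proof}
For $w=\ve W$ the process $Y$ is Ornstein--Uhlenbeck, and
$E|Y(t)|^2\le C(|u|^2+\ve^2)$ for all $t$. So $U(kR)\ge Y(kR)\ge-a\1$ outside an
event of probability at most $r=C(|u|^2+\ve^2)/a^2$. By the Markov property and
monotonicity, for $0\le k<n$,
\[
P_u\big(kR<\tau_\ve\le(k+1)R\big)\ge\pi\big(P_u(\tau_\ve>nR)-r\big).
\]
The left sides add up to at most one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
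Fix $a>0$. Some $w$ steers $-a\1$ to $2\cdot\1\in D_e$ and is constant
afterwards. So for large $R$ the set $\{w:\tau(-a\1,w)<R\}$ is nonempty, and it
is open by Lemma \ref{cont}. Wiener measure has full support, hence $\pi>0$. In
Lemma \ref{trials} let $n\to\infty$ and then $a\to\infty$.
\end{proof}

\section{The explosion time for initial conditions in $D_e$}\label{conv}

\begin{proof}[Proof of Theorem \ref{T2}]
By Lemma \ref{cont} and the compactness of $K$, there are $r,R>0$ such that
$|\tau(u,w)-\tau(u,0)|\le\delta$ whenever $u\in K$ and $|w|<r$ on $[0,R]$.
Finally, $P(\sup_{[0,R]}|\ve W|\ge r)\le2d\,e^{-r^2/(2dR\ve^2)}$.
\end{proof}

\section{Metastability for initial conditions in $D_0$}\label{meta}

Let $Q=[-\frac12,\frac12]^d$, $S_u(t)=P_u(\tau_\ve>t)$ and $S=S_0$. We write
$x\approx y$ if $x-y\to0$ as $\ve\to0$, \emph{uniformly in the time variables}
$s,t\ge0$.

By Lemma \ref{diag} we can fix $T$ with $U^{\frac12\1,0}(T)<\frac14\1$. Then
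$q:=P_{\frac12\1}(U(T)\le\frac14\1)$ is positive and tends to $1$ as $\ve\to0$.
By monotonicity,
\begin{equation}\label{q}
P_u\big(U(T)\le\tfrac14\1\big)\ge q\qquad\text{for all }u\le\tfrac12\1 .
\end{equation}

\subsection{Forgetting the initial condition}

\begin{prop}\label{forget}
We have $S_u(t)\approx S(t)$, uniformly for $u$ in $Q$ or in any compact set
$K\subset D_0$. Moreover $S(t+1)\approx S(t)$.
\end{prop}

\begin{proof}
\textbf{1}. Fix $t$ and put $f(a)=S_{a\1}(t)$. The set $\{(u,w):\tau(u,w)>t\}$
is convex by Lemma \ref{convex}, so $f$ is log-concave by \eqref{borell}. With
\eqref{q} and the Markov property, this gives
\[
f(\tfrac12)\ \ge\ S_{\frac12\1}(T+t)\ \ge\ q\,f(\tfrac14)\ \ge\
q\,f(\tfrac12)^{3/4}f(-\tfrac12)^{1/4}.
\]
Iterating \eqref{q} shows that $f(\frac12)>0$. Hence
$f(\frac12)\ge q^4f(-\frac12)$. For $u\in Q$ both $S_u(t)$ and $S(t)$ lie
between $f(\frac12)$ and $f(-\frac12)$, so they differ by at most $1-q^4$.

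\textbf{2}. We may assume $0\in K$. The open sets
$\{u:U^{u,0}(R)\in\operatorname{int}Q\}$ cover $D_0$, and they increase with $R$
by Lemma \ref{diag}. So one of them, with $R\ge1$, contains $K$. By continuity
and compactness, $P_u(U(R)\in Q)\to1$ uniformly on $K$. Step 1 and the Markov
property now give $S_u(R+t)\approx S(t)$ uniformly on $K$. The case $u=0$ reads
$S(R+t)\approx S(t)$, which implies the last assertion. It also gives
$S_u(R+t)\approx S(R+t)$. On $[0,R]$ both $S_u$ and $S$ tend uniformly to $1$.
\end{proof}

It is therefore enough to prove Theorems \ref{T3} and \ref{T4} for $u=0$.

\subsection{Order of magnitude of the explosion time}

\begin{prop}\label{lower}
For every $\delta>0$ we have $S(e^{(\Delta-\delta)/\ve^2})\to1$.
\end{prop}

\begin{proof}
Choose $\theta\in(0,1)$ with $\theta^2\Delta>\Delta-\delta$, put
$a=(1-\theta)/2$, and consider the open set
\[
O=\{w:U^{a\1,w}(t)<a\1\text{ for some }t\ge1\}.
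\]

\textbf{1}. We claim that $O$ contains every $w$ with $I(w)<\theta^2\Delta$.
For such $w$ we have $I(w/\theta)<\Delta$, so $X=U^{0,w/\theta}$ is global. By
Lemmas \ref{convex} and \ref{diag},
\[
Z:=U^{a\1,w}\le\theta X+(1-\theta)\,U^{\frac12\1,0}\le\theta X+a\1 ,
\]
so $Z$ is global too. By Lemma \ref{global} both are bounded and
$|b(X)|^2+|b(Z)|^2$ is integrable. Hence, along some sequence $t_n\to\infty$,
each of them converges to $0$ or to $\1$. The limit of $Z(t_n)$ is at most
$(\theta+a)\1<\1$, so it is $0$, and $w\in O$.

\textbf{2}. Let $\sigma_0=0$ and
$\sigma_{k+1}=\inf\{t\ge\sigma_k+1:U(t)\le a\1\}$. If $\sigma_k<\infty$, then
$\tau_\ve>k$ and $U(\sigma_k)\le a\1$. By the strong Markov property and
monotonicity, $P_0(\sigma_k<\infty=\sigma_{k+1})\le P(\ve W\notin O)$. Therefore,
by Step 1 and \eqref{schilder},
\[
P_0(\tau_\ve\le n)\le n\,P(\ve W\notin O)\le
n\,e^{-(\theta^2\Delta-o(1))/\ve^2}.
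\]
Take $n=\lceil e^{(\Delta-\delta)/\ve^2}\rceil$.
\end{proof}

\begin{prop}\label{upper}
For every $\delta>0$ we have $S(e^{(\Delta+\delta)/\ve^2})\to0$.
\end{prop}

\begin{proof}
Take $w$ with $\tau(0,w)<\infty$ and $I(w)<\Delta+\delta/2$. By Lemma \ref{cont}
there are $a,R>0$ such that $\{\tau(-a\1,\cdot)<R\}$ is an open set containing
$w$. By \eqref{schilder},
$P_{-a\1}(\tau_\ve\le R)\ge e^{-(\Delta+\delta/2)/\ve^2}$ for small $\ve$. Apply
Lemma \ref{trials} with $u=0$ and
$n=\lfloor e^{(\Delta+\delta)/\ve^2}/R\rfloor$.
\end{proof}

Since $\delta$ is arbitrary, Propositions \ref{value}, \ref{forget}, \ref{lower}
and \ref{upper} prove Theorem \ref{T3}.

\subsection{Limit law of the explosion time}

This subsection is independent of the previous one. Let $\nu$ be the invariant
law of the Ornstein--Uhlenbeck process $Y$. It is a centered Gaussian measure
with covariance proportional to $\ve^2$. Thus $\nu(Q)\to1$, and Proposition
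\ref{forget} gives
\begin{equation}\label{nu}
P_\nu(\tau_\ve>t)\approx S(t),\qquad P_\nu(t<\tau_\ve\le t+1)\approx0 .
\end{equation}

\begin{prop}\label{alive}
We have $P_\nu\big(\tau_\ve>t,\ U(t)\notin Q\big)\approx0$.
\end{prop}

\begin{proof}
Put $G_t(c)=P_\nu(U(t)\le c\1)$. By Lemma \ref{convex} and \eqref{borell},
applied to the joint law of $U(0)$ and $\ve W$, this is log-concave in $c$. It
is also nonincreasing in $t$. Indeed, $\psi(u)=P_u(U(t)\le c\1)$ is
nonincreasing in $u$, while $U(s)\ge Y(s)$ and $Y(s)$ has law $\nu$. So
\[
G_{s+t}(c)=E_\nu\big[\psi(U(s));\,\tau_\ve>s\big]\le E_\nu\,\psi(Y(s))=G_t(c).
\]

Take $N$ from Lemma \ref{fast} with $M=\delta=1$, and define $\theta\in(0,1)$ by
$\frac12=\frac14(1-\theta)+N\theta$. Using \eqref{q} from time $t$, we get
\[
G_t(\tfrac14)\ \ge\ G_{t+T}(\tfrac14)\ \ge\ q\,G_t(\tfrac12)\ \ge\
q\,G_t(\tfrac14)^{1-\theta}G_t(N)^\theta .
\]
If $nT>t$, then $G_t(\frac14)\ge G_{nT}(\frac14)\ge q^n\nu(Q)>0$. Hence
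$G_t(\frac14)\ge q^{1/\theta}G_t(N)$, and so $G_t(\frac14)\approx G_t(N)$.

If $\tau_\ve>t$ and $U(t)\notin Q$, one of the following holds.
\begin{itemize}
\item $U(t)\not\ge-\frac12\1$. Then $Y(t)\notin Q$, which has probability
$1-\nu(Q)\approx0$.
\item $U(t)\le N\1$ but $U(t)\not\le\frac14\1$. This has probability
$G_t(N)-G_t(\frac14)\approx0$.
\item $U(t)\ge-\frac12\1$ and $\max_jU_j(t)>N$. By Lemma \ref{fast}, either
$t<\tau_\ve\le t+1$ or $\sup_{s\le1}\ve|W(t+s)-W(t)|>1$. Both events have
probability $\approx0$, the first by \eqref{nu}.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
By \eqref{nu}, the Markov property, and Propositions \ref{alive} and
\ref{forget},
\[
S(t+s)\approx E_\nu\big[S_{U(t)}(s);\,U(t)\in Q\big]
\approx P_\nu(U(t)\in Q)\,S(s)\approx S(t)\,S(s).
\]
By Theorem \ref{T1}, $\beta_\ve$ is finite. It exceeds $1$ for small $\ve$,
because $S(1)\approx S(0)=1$. Since $S$ is right-continuous,
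$S(\beta_\ve)\le e^{-1}<S(\beta_\ve-1)$, and so $S(\beta_\ve)\to e^{-1}$ by
Proposition \ref{forget}. For fixed integers $k,n\ge1$ the factorization gives
$S(k\beta_\ve/n)\approx S(\beta_\ve/n)^k$. The case $k=n$ shows that
$S(\beta_\ve/n)\to e^{-1/n}$. Hence $S(t\beta_\ve)\to e^{-t}$ for rational
$t>0$, and for all $t>0$ because $S$ is monotone. Proposition \ref{forget}
extends this, uniformly, to compact subsets of $D_0$.
\end{proof}

\end{document}
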